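\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\tr}{tr}

\title[Triangles on the Debarre--Voisin fourfold]{A short proof that the variety of triangles of a Debarre--Voisin fourfold is Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyper-K\"ahler varieties; Lagrangian subvarieties; Chow groups; Chern classes}

\begin{document}

\begin{abstract}
Bazhov showed that the triangles of a Debarre--Voisin fourfold form a Lagrangian subvariety of its cube. The main step is that a certain cycle attached to a triangle has constant class in a Chow group. We give a short proof of this step by expressing the cycle through a single Chern class which does not depend on the triangle. The identity holds with integer coefficients.
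\end{abstract}

\maketitle

\section*{Introduction}

A hyper-K\"ahler manifold is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. The basic examples in dimension four are the Hilbert squares of K3 surfaces \cite{Beau}. Their general polarised deformations have been described explicitly in only a few cases, two of which concern us.

\begin{enumerate}
\item (Beauville and Donagi, \cite{BD}) The variety of lines on a smooth cubic fourfold.
\item (Debarre and Voisin, \cite{DV}) The variety $F(X)$ of $6$-dimensional subspaces $W\subset V_{10}$ such that $Gr(3,W)$ lies in a given general hyperplane section $X$ of $Gr(3,V_{10})$.
\end{enumerate}

A triangle of lines on a cubic is cut out by a plane, so its rational equivalence class is constant. Bazhov \cite{Baz} defined a variety of triangles $I_3\subset F(X)^3$ for the second family, established the analogous constancy, and deduced the following.

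\begin{theoremA}[Theorem \ref{main}\,(2)]
The variety $I_3$ has dimension $6$ and is Lagrangian for $\sum_{i=1}^3pr_i^*\sigma$, where $\sigma$ is the symplectic form of $F(X)$.
\end{theoremA}

This theorem provides one of the examples in Voisin's study of triangle varieties \cite[Theorem 2.5]{Vtri}. Bazhov's motivation was the Beauville--Voisin conjecture, which is proved for the very general $F(X)$ in a recent preprint of Akazawa \cite{Aka}.

The only earlier proof of the theorem known to us is that of \cite{Baz}. A triangle spans a $9$-dimensional space $V_9$, and that proof works in an affine chart of $Gr(3,V_9)$ on which $X$ is a quadric. Two sides of the triangle are joined there by a chain of nine auxiliary linear spaces. The hard part, which takes four lemmas, is to control the closures of these spaces along the boundary of the chart. The outcome is that some positive multiple of the triangle is restricted from the Grassmannian.

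We need neither the chain nor its closures. On a Grassmann bundle over $Gr(3,6)$, the equation of $X$ factors as $t(s)$, where $s$ is a section of a bundle $E$ of rank $9$ and $t$ maps $E$ to a line bundle $L$. The zeros of $s$ give two sides of the triangle and the zeros of $t$ give the third. As a result, the triangle itself is the restriction to $X$ of the push-forward of $c_8(E-L)$.

Several ingredients are borrowed. The decomposition (\ref{decomp}), condition (a) of Subsection \ref{general}, and the passage from constancy to the Lagrangian property are from \cite{Baz}. That three general skew forms on $\C^6$ have two common isotropic $3$-spaces, which is the content of Lemma \ref{zeros}\,(1), is observed in \cite[Section 3]{DV} for another purpose. Our Chern class computation is a variant of the relation between the two families of maximal isotropic subbundles of a quadric bundle, for which see Edidin and Graham \cite{EG}. The quadratic relation \cite[Theorem 1.3]{Baz} is independent of triangles and is not discussed here.

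\section{Construction and statement of the main result}

\subsection{Construction}

We work over $\C$, and Chow groups have integer coefficients. Let $V_{10}$ be a vector space of dimension $10$ and put $G=Gr(3,V_{10})$. A form $\alpha\in\Lambda^3V_{10}^*$ defines
$$
X=\{S\in G:\alpha|_S=0\},\qquad F(X)=\{W\in Gr(6,V_{10}):\alpha|_W=0\}.
$$
Write $\iota:X\to G$ for the inclusion. Each $W\in F(X)$ gives a $9$-dimensional subvariety $Z_W=Gr(3,W)$ of $X$. These subvarieties are the fibres of $p$ in the diagram
$$
\xymatrix{
U\ar[d]^p\ar[r]^q & X\\
F(X)&
}
$$
where $U=\{(W,S)\in F(X)\times X: S\subset W\}$.

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{DV}}]\label{dv}
For general $\alpha$, the variety $X$ is smooth of dimension $20$, the variety $F(X)$ is a hyper-K\"ahler fourfold, and the class of its symplectic form $\sigma$ equals $p_*q^*\eta$ for some $\eta\in H^{11,9}(X)$.
\end{theorem}

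\subsection{Statement of the main result}

Following \cite{Baz}, call $(W_1,W_2,W_3)\in F(X)^3$ a \emph{triangle} if
$$
\dim(W_i\cap W_j)\geq3\ \text{ for all }i,j,\qquad W_1\cap W_2\cap W_3=0.
$$
Let $I_3^o$ be the set of triangles and $I_3$ its closure in $F(X)^3$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Baz}}]\label{main}
Let $\alpha$ be general.
\begin{enumerate}
\item There is a class $\gamma\in\CH_{10}(G)$, independent of $\alpha$, such that
$$
[Z_{W_1}]+[Z_{W_2}]+[Z_{W_3}]=\iota^*\gamma\quad\text{in }\CH_9(X)
$$
for every $(W_1,W_2,W_3)\in I_3$.
\item The variety $I_3$ is non-empty, has pure dimension $6$, and is Lagrangian for $pr_1^*\sigma+pr_2^*\sigma+pr_3^*\sigma$.
\end{enumerate}
\end{theorem}

\section{Proof of the main result}

Besides Theorem \ref{dv} and the basic operations of intersection theory, we use three standard facts. In the last two, $T$ and $X$ are smooth connected projective varieties, $\Gamma\in\CH^r(T\times X)$, and $\Gamma_x\in\CH^r(X)$ is the restriction of $\Gamma$ over $x\in T$.

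\begin{itemize}
\item[(F1)] Let $N$ be a bundle of rank $r$ on a pure-dimensional Cohen--Macaulay scheme $D$. If the zero scheme of a section of $N$ has codimension $r$, then its cycle represents $c_r(N)\cap[D]$ \cite[Section 14.1]{Ful}.
\item[(F2)] The set $\{x\in T:\Gamma_x=0\}$ is a countable union of Zariski closed sets \cite[Lemma 3.2]{Vbook}. Hence it equals $T$ if it contains a dense open set.
\item[(F3)] (Bloch and Srinivas) If $\Gamma_x=0$ for all $x$, then a positive multiple of $\Gamma$ vanishes on $T'\times X$ for some dense Zariski open $T'\subset T$; see \cite{BS} and \cite[Theorem 3.1]{Vbook}.
\end{itemize}

We first deduce the theorem from Lemma \ref{dense} and Proposition \ref{key}, which are proved in the two subsections below.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dense}, the variety $I_3$ is non-empty of pure dimension $6$, and it has a dense open subset consisting of non-degenerate triangles. Proposition \ref{key} gives a class $\gamma$ for which (1) holds on this subset.

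Let $T$ be a projective desingularisation of an irreducible component of $I_3$, with projections $f_1,f_2,f_3:T\to F(X)$. Put
$$
\Gamma=\sum_{i=1}^3(f_i\times\mathrm{id}_X)^*[U]-[T]\times\iota^*\gamma\ \in\CH^{11}(T\times X).
$$
Then $\Gamma_x=0$ for $x$ in a dense open set, hence for all $x$ by (F2). This proves (1).

Now let $\Gamma$ act on the class $\eta$ of Theorem \ref{dv}. The last term contributes nothing, since $\eta\cup\iota^*\gamma\in H^{42}(X,\C)=0$. Thus $\Gamma^*\eta\in H^2(T,\C)$ is the class of the holomorphic form $\sum f_i^*\sigma$. By (F3) this class vanishes on a dense Zariski open set, so it is a combination of divisor classes. Being of both types $(1,1)$ and $(2,0)$, it is zero. Therefore $\sum f_i^*\sigma=0$. Since $6=\frac12\dim F(X)^3$, this proves (2).
\end{proof}

\subsection{Technical lemmas: general triangles}\label{general}

Throughout, $\{i,j,k\}=\{1,2,3\}$. Given a triangle, put $K_i=W_j\cap W_k$. We have $K_j+K_k\subset W_i$ and $K_i\cap W_i=0$, so the sum of the $K_i$ is direct. As $\dim K_i\geq3$ and $\dim W_i=6$, each $K_i$ has dimension $3$, and
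\begin{equation}\label{decomp}
W_i=K_j\oplus K_k,\qquad V_9:=W_1+W_2+W_3=K_1\oplus K_2\oplus K_3.
\end{equation}
Conversely, three $3$-spaces $K_i$ in direct sum come from a triangle exactly when $\alpha|_{V_9}\in K_1^*\otimes K_2^*\otimes K_3^*$. Equivalently, $\alpha|_{V_9}$ has zero component in the complementary summand
$$
M=\bigoplus_{i\neq k}\left(\Lambda^2K_i^*\otimes K_k^*\right)\oplus\bigoplus_i\Lambda^3K_i^*
$$
of $\Lambda^3V_9^*$, which has dimension $57$.

Call a triangle \emph{non-degenerate} if the following two conditions hold.
\begin{itemize}
\item[(a)] The six linear maps $\mu_{ij}:\Hom(K_i,K_j)\to\Lambda^2K_i^*\otimes K_k^*$ between $9$-dimensional spaces, given by
$$
\mu_{ij}(\phi)(u,v,w)=\alpha(\phi u,v,w)+\alpha(u,\phi v,w)
$$
for $u,v\in K_i$ and $w\in K_k$, are isomorphisms.
\item[(b)] Every $3$-space $P\subset K_2\oplus K_3$ with $\alpha(K_1,P,P)=0$ satisfies $P\cap K_2=0$ or $P\cap K_3=0$.
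\end{itemize}

\begin{lemma}\label{dense}
For general $\alpha$, the set $I_3^o$ is non-empty of pure dimension $6$, and the non-degenerate triangles form a dense open subset of it.
\end{lemma}

\begin{proof}
Let $J$ be the variety of all $(\alpha,K_1,K_2,K_3)$ such that the $K_i$ come from a triangle for $\alpha$. It is a vector bundle of rank $120-57=63$ over an open subset of $G^3$, so it is irreducible of dimension $126$. The fibre of $J\to\Lambda^3V_{10}^*$ over $\alpha$ is $I_3^o$. Conditions (a) and (b) are open on $J$; for (b), the spaces $P$ violating it form a closed subset of $J\times G$, and $G$ is projective.

It suffices to show that $J$ has a non-degenerate point and dominates $\Lambda^3V_{10}^*$. Indeed, the general fibre then has pure dimension $126-120=6$, and it meets the degenerate locus in dimension at most $5$. One example gives both statements.

Write $V_{10}=K_1\oplus K_2\oplus K_3\oplus\C e$, each $K_i$ being a copy of $\C^3$. Choose non-zero forms $\omega_i\in\Lambda^2K_i^*$ and put
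$$
\alpha_0=\delta+e^*\wedge(\omega_1+\omega_2+\omega_3),
$$
where $\delta\in K_1^*\otimes K_2^*\otimes K_3^*$ is the determinant. Thus $\alpha_0(u,v,w)=\det(u,v,w)$ whenever $u,v,w$ lie in the three different $K_i$, in any order.

\emph{Condition} (a). We have
$$
\mu_{ij}(\phi)(u,v,w)=\det\bigl(u,v,(\tr\phi)w-\phi w\bigr).
$$
If this vanishes identically, then $\phi=(\tr\phi)\,\mathrm{id}$. Taking traces gives $\tr\phi=0$, so $\phi=0$.

\emph{Condition} (b). Suppose that $\alpha_0(K_1,P,P)=0$ and that $P$ contains non-zero vectors $(a,0)$ and $(0,b)$. Any $(u,v)\in P$ satisfies $\det(w,a,v)=\det(w,u,b)=0$ for all $w$. Hence $v\in\C a$ and $u\in\C b$, so $\dim P\leq2$.

\emph{Dominance.} Let $A$ be the kernel of the projection $\Lambda^3V_{10}^*\to M$. The image of $J$ is the image of the action map $GL(V_{10})\times A\to\Lambda^3V_{10}^*$. Its differential at $(\mathrm{id},\alpha_0)$ is surjective provided that the forms
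$$
\alpha_0(\phi\,\cdot,\cdot,\cdot)+\alpha_0(\cdot,\phi\,\cdot,\cdot)+\alpha_0(\cdot,\cdot,\phi\,\cdot),\qquad\phi\in\mathrm{End}(V_{10}),
$$
project onto $M$. For $\phi\in\Hom(K_i,K_j)$, extended by zero, the projection is $\mu_{ij}(\phi)$. By (a) we obtain all six summands $\Lambda^2K_i^*\otimes K_k^*$. For $\phi=\ell\otimes e$ with $\ell\in K_i^*$, the projection is $\ell\wedge\omega_i$ modulo these summands, so we obtain each $\Lambda^3K_i^*$ as well.
\end{proof}

\subsection{Technical lemmas: the class of a triangle}

Let $K_1,W_1\subset V_{10}$ be subspaces of dimensions $3$ and $6$ with $K_1\cap W_1=0$. Put
$$
Y=\{(P,S)\in Gr(3,W_1)\times G:\ S\subset K_1\oplus P\}.
$$
This is a $Gr(3,6)$-bundle over $Gr(3,W_1)$, hence a smooth irreducible projective variety of dimension $18$. Let $\pi:Y\to G$ be the second projection. Let $L=\pi^*\mathcal O_G(1)$ and $E$ be the bundles on $Y$, of ranks $1$ and $9$, with fibres
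$$
L_{(P,S)}=\Lambda^3S^*,\qquad E_{(P,S)}=K_1^*\otimes\Lambda^2P^*\subset\Lambda^3(K_1\oplus P)^*.
$$
Restriction of $3$-forms to $S$ is a map $t:E\to L$, that is, a section of $E^*\otimes L$. With $h=c_1(L)$, define
\begin{equation}\label{gamma}
c=c_8(E-L)=\sum_{n=0}^8(-1)^nc_n(E)\,h^{8-n},\qquad\gamma=\pi_*c\in\CH_{10}(G).
\end{equation}
The form $\alpha$ has played no part so far. The group $GL(V_{10})$ permutes the pairs $(K_1,W_1)$ transitively and acts trivially on $\CH_*(G)$, so \emph{the class $\gamma$ depends on no choices}.

Now let $K_1$ and $W_1$ come from a non-degenerate triangle. We have $\alpha(K_1,K_1,V_9)=0$ and $\alpha|_{W_1}=0$, so $\alpha|_{K_1\oplus P}$ lies in $K_1^*\otimes\Lambda^2P^*$ for every $P\subset W_1$. This defines a section $s$ of $E$, and
$$
t(s)=\pi^*\alpha\in H^0(Y,L).
$$

\begin{lemma}\label{zeros}
\begin{enumerate}
\item The zero scheme $\Sigma$ of $s$ is the reduced union of the fibres $\{P=K_3\}$ and $\{P=K_2\}$. The map $\pi$ sends them isomorphically onto $Z_{W_2}$ and $Z_{W_3}$.
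\item The zero set of $t$ is the disjoint union of the closed sets
$$
\Delta=\{S=P\}\quad\text{and}\quad R=\{\dim(S\cap K_1)\geq2\},
$$
and the zero scheme is reduced along $\Delta$. The map $\pi$ sends $\Delta$ isomorphically onto $Z_{W_1}$, and $\dim\pi(R)\leq8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The section $s$ is pulled back from $Gr(3,W_1)$, where it vanishes at those $P$ with $\alpha(K_1,P,P)=0$. By (b), each such $P$ lies in one of the two charts $\Hom(K_2,K_3)$ and $\Hom(K_3,K_2)$ consisting of graphs. In the first chart the section is the linear map $\mu_{23}$, because
$$
\alpha(u+\phi u,v+\phi v,w)=\mu_{23}(\phi)(u,v,w)\qquad(u,v\in K_2,\ w\in K_1).
$$
In the second chart it is $\mu_{32}$. By (a), the zero scheme in each chart is the reduced origin.

(2) The map $t$ vanishes at $(P,S)$ exactly when a generator of $\Lambda^3S\subset\Lambda^3(K_1\oplus P)$ has zero component in $K_1\otimes\Lambda^2P$.

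On the open set where $S\cap K_1=0$, the space $S$ is the graph of a map $\psi:P\to K_1$. For a basis $v_1,v_2,v_3$ of $P$, the component is
$$
\psi(v_1)\otimes(v_2\wedge v_3)+\psi(v_2)\otimes(v_3\wedge v_1)+\psi(v_3)\otimes(v_1\wedge v_2).
$$
Its coordinates are the nine entries of $\psi$, so the zero scheme here is the reduced subvariety $\{\psi=0\}=\Delta$.

If $S\cap K_1$ is a line $\C w$, the component is $w\otimes(v_1\wedge v_2)\neq0$, where $v_1,v_2$ is a basis of the projection of $S$ to $P$.

If $\dim(S\cap K_1)\geq2$, the component is zero. Such an $S$ is given by a plane $\Pi\subset K_1$ and a line in $V_9/\Pi$, so $\dim\pi(R)\leq2+6=8$.
\end{proof}

\begin{proposition}\label{key}
For every non-degenerate triangle, the class $\gamma$ of \eqref{gamma} satisfies
$$
\iota^*\gamma=[Z_{W_1}]+[Z_{W_2}]+[Z_{W_3}]\quad\text{in }\CH_9(X).
$$
\end{proposition}

\begin{proof}
Let $D=\pi^{-1}(X)$ be the zero scheme of $t(s)$. Since $\pi(Y)=Gr(3,V_9)$, and $\alpha|_{V_9}\neq0$ by (a), it is a divisor in $Y$. In particular it is Cohen--Macaulay of pure dimension $17$. It contains $\Sigma$, $\Delta$ and $R$.

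On $D'=D\smallsetminus(\Delta\cup R)$ the map $t$ is surjective. Its kernel $N$ is a subbundle of rank $8$ with $c_8(N)=c|_{D'}$. As $t(s)=0$ on $D$, the restriction of $s$ to $D'$ is a section of $N$. Its zero scheme $\Sigma\cap D'$ has codimension $8$, so (F1) gives $c\cap[D']=[\Sigma\cap D']$. Since $\Delta$ is irreducible of dimension $9$, the localisation sequence yields
$$
c\cap[D]=[\Sigma]+d\,[\Delta]+\rho\quad\text{in }\CH_9(D),
$$
where $d$ is an integer and $\rho$ is a $9$-cycle supported on $R$.

Push this equality forward to $X$. The left side becomes $\iota^*\gamma$, because intersecting with a divisor commutes with Chern classes and with proper push-forward \cite[Theorem 6.2(a), Proposition 6.3]{Ful}. Every $9$-cycle on $R$ pushes forward to zero, as $\dim\pi(R)\leq8$. Hence
\begin{equation}\label{withd}
\iota^*\gamma=d\,[Z_{W_1}]+[Z_{W_2}]+[Z_{W_3}]\quad\text{in }\CH_9(X).
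\end{equation}

It remains to see that $d=1$, which can be checked on $G$. Apply Lemma \ref{zeros} and (F1) to $s$ on $Y$, and to $t$ on $Y\smallsetminus R$. Cycles on $R$ again push forward to zero, so in $\CH_9(G)$ we have
$$
\pi_*c_9(E)=[Z_{W_2}]+[Z_{W_3}],\qquad\pi_*c_9(E^*\otimes L)=[Z_{W_1}].
$$
On the other hand,
$$
c_9(E^*\otimes L)=\sum_{n=0}^9(-1)^nc_n(E)\,h^{9-n}=hc-c_9(E).
$$
Therefore
$$
\iota_*\iota^*\gamma=\pi_*(hc)=[Z_{W_1}]+[Z_{W_2}]+[Z_{W_3}]\quad\text{in }\CH_9(G).
$$
Comparing Pl\"ucker degrees with \eqref{withd} gives $d=1$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aka}
R.~Akazawa.
\newblock Ambient Chow rings of Debarre--Voisin fourfolds and the Beauville--Voisin conjecture.
\newblock arXiv:2610.23376, 2026.

\bibitem{Baz}
I.~Bazhov.
\newblock On the variety of triangles for a hyper-K\"ahler fourfold constructed by Debarre and Voisin.
\newblock arXiv:1801.06795, 2018.

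\bibitem{Beau}
A.~Beauville.
\newblock Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle.
\newblock {\em J. Differential Geom.}, 18:755--782, 1983.

\bibitem{BD}
A.~Beauville and R.~Donagi.
\newblock La vari\'et\'e des droites d'une hypersurface cubique de dimension 4.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 301:703--706, 1985.

\bibitem{BS}
S.~Bloch and V.~Srinivas.
\newblock Remarks on correspondences and algebraic cycles.
\newblock {\em Amer. J. Math.}, 105:1235--1253, 1983.

\bibitem{DV}
O.~Debarre and C.~Voisin.
\newblock Hyper-K\"ahler fourfolds and Grassmann geometry.
\newblock {\em J. reine angew. Math.}, 649:63--87, 2010. arXiv:0904.3974.

\bibitem{EG}
D.~Edidin and W.~Graham.
\newblock Characteristic classes and quadric bundles.
\newblock {\em Duke Math. J.}, 78:277--299, 1995.

\bibitem{Ful}
W.~Fulton.
\newblock {\em Intersection Theory}.
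\newblock Second edition, Springer, 1998.

\bibitem{Vbook}
C.~Voisin.
\newblock {\em Chow Rings, Decomposition of the Diagonal, and the Topology of Families}.
\newblock Annals of Mathematics Studies 187, Princeton University Press, 2014.

\bibitem{Vtri}
C.~Voisin.
\newblock Triangle varieties and surface decomposition of hyper-K\"ahler manifolds.
\newblock arXiv:1810.11848, 2018.

\end{thebibliography}

\end{document}
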